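\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{standing}{Standing Assumption}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\col}{\operatorname{col}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\CP}{\mathsf{CP}}
\newcommand{\Cut}{\mathsf{Cut}}
\allowdisplaybreaks

\title{Distributed equilibrium seeking in monotone aggregative games with polylogarithmically many network averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
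We study monotone games in which the agents interact through an $m$-dimensional linear aggregate and communicate over a time-varying directed network. We show that accuracy $\eps$ can be reached by computing $O(m^2\log^2(1/\eps))$ network averages of $m$-dimensional vectors. The bound does not depend on the number of agents or on the size of their actions. It requires neither strong monotonicity nor a potential, and it allows for coupling constraints. Previous guarantees for this class grow polynomially with $1/\eps$, with the condition number, or with the number of agents. Under strong monotonicity and without coupling constraints, our method converges linearly, and the condition number enters only through its logarithm. These bounds rely on a local monotonicity condition, which holds in the usual pricing models. For globally monotone games, we prove that at most $2m$ agents can violate it at any given aggregate, and we remove it at the price of $O(m^5\log^3(1/\eps))$ averages. Finally, in a general strongly monotone game, only the part of the coupling that the aggregate does not capture has a polynomial cost.
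\end{abstract}

\section{Introduction}
In markets, congested networks and fleets of flexible loads, many self-interested agents interact through a few aggregate quantities, such as the total supply of a handful of goods. If no coordinator observes these quantities, the agents must reach a Nash equilibrium (NE) by talking to their neighbors, over links that may come and go. The cost of this process is the number of communication rounds. The question is on which parameters of the game this number has to depend.

\emph{Literature review:} Bianchi and Grammatico \cite{BG} proved that projected gradient play converges linearly on time-varying doubly stochastic networks, if the game is strongly monotone and Lipschitz. For $N$ agents and condition number $\kappa$, their contraction factor for the squared error is at least $1-1/(N\kappa^2)$. They left open the cases of coupling constraints and of jointly connected digraphs. Later works obtained faster rates \cite{TN23}, considered unbalanced graphs \cite{NNN}, and gave sublinear rates for merely monotone games \cite{TN25}. For aggregative games, it is enough to track the aggregate \cite{KNS}. This has led to methods for coupling constraints on time-varying networks \cite{BNG}, for merely monotone games with a coordinator \cite{BelG}, and with linear convergence under strong monotonicity \cite{CFFMN}. Whenever these results provide a complexity bound, it is polynomial in $\kappa$ or in $1/\eps$. For gradient-span methods in high dimension, such a dependence is unavoidable already for saddle-point problems \cite{LRS}.

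Cutting-plane methods have a logarithmic dependence on the accuracy \cite{NOR}, but on the joint action space their iteration count grows at least linearly with $N$. The low dimension of the aggregate has been exploited when it is a scalar \cite{SY}, when the problem is a convex program and Lagrangian duality applies (cf.\ \cite{NOR}), or by a grid search that is exponential in $m$ \cite{CKRW}. We are not aware of a bound that is polynomial in $m$ and $\log(1/\eps)$, and free of $N$, for monotone aggregative games.

Our tools are classical. The accuracy certificates we use, and the recovery of primal solutions from them, are due to Nemirovski, Onn and Rothblum \cite{NOR}. Reductions of variational inequalities to smaller ones were developed in \cite{CJN} for affine operators, and in \cite{FC} in the form of Benders decomposition. What is new here is the observation that fixing the aggregate makes the game separable while leaving a \emph{monotone} problem in the aggregate, and the complexity bounds that follow.

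\emph{Contribution:} We show that the conditioning of an aggregative game has only a logarithmic effect on its communication cost:
\begin{itemize}
\item We solve merely monotone games, with coupling constraints, by $O(m^2\log^2(1/\eps))$ network averages. For strongly monotone games without coupling constraints, we obtain a linear rate, with $O(m^2\log(N\kappa))$ averages per halving of the error. The network only needs to be jointly strongly connected (\S\ref{sec:main});
\item We remove the one additional assumption of \S\ref{sec:main}, by showing that it can fail for at most $2m$ agents at a time. We also treat games that are only approximately aggregative, a class that contains all the games in \cite{BG} (\S\ref{sec:general});
\item We verify our assumptions for Nash--Cournot games with nonlinear prices (\S\ref{sec:example}).
\end{itemize}

\emph{Basic notation:} $\|\cdot\|$ is the Euclidean norm or the induced matrix norm, $\Ball(c,r)$ is the closed ball with center $c$ and radius $r$, $\one$ is the vector of ones, and $\col(\cdot)$ stacks its arguments. $\proj_S$ and $\dist(\cdot,S)$ are the projection onto, and the distance from, a closed convex set $S$. An operator $\mathcal F$ is $\mu$-monotone on $S$, with $\mu\ge0$, if $(\mathcal F(x)-\mathcal F(z))^\top(x-z)\ge\mu\|x-z\|^2$ for all $x,z\in S$; it is monotone if this holds with $\mu=0$. A point $x\in S$ solves VI$(\mathcal F,S)$ if $\mathcal F(x)^\top(z-x)\ge0$ for all $z\in S$. All constants hidden in $O(\cdot)$ are absolute.

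\section{Mathematical setup}\label{sec:setup}
Each agent $i\in\I:=\{1,\dots,N\}$, $N\ge2$, picks an action $x_i\in\Omega_i\subseteq\R^{n_i}$ and has a cost $J_i(x_i,x_{-i})$. Let $x=\col((x_i)_{i\in\I})\in\Omega:=\prod_i\Omega_i\subseteq\R^n$. The \emph{aggregate} is
\[
\sigma(x):=\tfrac1N\textstyle\sum_{i\in\I}A_ix_i\in\R^m,\qquad \|A_i\|\le1,
\]
where the bound on $A_i$ is a normalization. The agents share the constraint $\sigma(x)\in K$, and we write $X:=\{x\in\Omega\mid\sigma(x)\in K\}$. The pseudo-gradient is $F(x):=\col((\nabla_{x_i}J_i(x))_{i\in\I})$.

\begin{standing}[Regularity and convexity]
The sets $\Omega_i$ and $K$ are closed and convex, $X\ne\emptyset$, and each $J_i(\cdot,x_{-i})$ is convex and differentiable.
\end{standing}

\begin{definition}
An equilibrium is a solution of VI$(F,X)$.
\end{definition}

If $K=\R^m$, the equilibria are exactly the NEs \cite[Prop.~1.4.2]{FP}. Otherwise, they are the variational generalized NEs.

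\begin{standing}[Aggregative structure]\label{sa:agg}
There are $\ell>0$ and continuous maps $G_i:\Omega_i\times\R^m\to\R^{n_i}$, $\ell$-Lipschitz in the second argument, such that $\nabla_{x_i}J_i(x)=G_i(x_i,\sigma(x))$ for all $x\in\Omega$.
\end{standing}

\begin{standing}[Monotonicity]
$F$ is $\mu$-monotone on $\Omega$, for some $\mu\ge0$.
\end{standing}

We write $G(x,s):=\col((G_i(x_i,s))_{i\in\I})$, so that $F(x)=G(x,\sigma(x))$. No Lipschitz constant of $G_i$ in $x_i$ is needed. Agent $i$ knows its index, $\Omega_i$, $A_i$ and $G_i$, while $K$, $N$ and the parameters of the algorithm are public.

By Minty's lemma, $x\in X$ is an equilibrium if and only if $F(z)^\top(x-z)\le0$ for all $z\in X$. We therefore measure the error through
\begin{equation}\label{eq:Gamma}
\Gamma(x,z):=\tfrac1N\Bigl(F(z)^\top(x-z)+\tfrac{2\mu}3\|x-z\|^2\Bigr),
\end{equation}
which is convex in $x$. For $\mu=0$, $\sup_{z\in X}\Gamma(x,z)$ is the usual gap function, per agent.

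\begin{assumption}\label{as:local}
For all $i\in\I$ and $s\in\R^m$, $G_i(\cdot,s)$ is monotone on $\Omega_i$.
\end{assumption}

\begin{remark}
Let $J_i(x)=c_i(x_i)+\pi_i(\sigma(x))^\top A_ix_i$, with $c_i$ convex and a differentiable, monotone unit cost $\pi_i$ that may differ among the agents. Then
\[
G_i(x_i,s)=\nabla c_i(x_i)+A_i^\top\pi_i(s)+\tfrac1NA_i^\top D\pi_i(s)^\top A_ix_i,
\]
and Assumption~\ref{as:local} holds. We remove this assumption in \S\ref{sec:general}.
\end{remark}

In round $k$, each agent sends a message to its out-neighbors in a digraph $\mathcal G_k$. We need only one of the next two conditions. The second is the one used in \cite[Th.~1]{BG}.

\begin{assumption}\label{as:joint}
The union of any $B$ consecutive graphs is strongly connected, for a known $B$.
\end{assumption}

\begin{assumption}\label{as:ds}
Each $\mathcal G_k$ has a doubly stochastic weighted adjacency matrix $W_k$, whose $i$-th row is known to agent $i$, and $\|W_k-\frac1N\one\one^\top\|\le\rho$ for a known $\rho<1$.
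\end{assumption}

\begin{definition}
An \emph{aggregation} of $x$ with tolerance $\zeta$ is a procedure after which all the agents hold the same vector $\hat s$, with $\|\hat s-\sigma(x)\|\le\zeta$.
\end{definition}

We first count aggregations, and then convert them into rounds.

\section{Distributed equilibrium seeking}\label{sec:main}
The algorithm consists of two nested searches in $\R^m$. The outer one proposes a value $s$ for the aggregate. The inner one looks for a price $\lambda$ at which the agents, taking $s$ as given, would produce $s$. This price then tells on which side of $s$ the outer search should continue.

Both searches use the center-of-gravity method, which we denote by $\CP(C,V,\delta)$. Here $C\subset\R^d$ is nonempty, compact and convex, and $0<\delta\le V$. Let $C_0=C$ and $T=\lceil3d\ln(2V/\delta)\rceil$. For $t=1,\dots,T$, the method \emph{queries} the centroid $u^t$ of $C_{t-1}$, receives an \emph{answer} $g^t\in\R^d$, and sets
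\[
C_t=\{u\in C_{t-1}\mid (g^t)^\top(u-u^t)\le0\}.
\]
Volumes and centroids are taken in the affine hull of $C$. The method returns the least-norm minimizer $\theta$, over the unit simplex, of $\max_{u\in C}\sum_t\theta_t(g^t)^\top(u^t-u)$. It is deterministic, so agents that receive the same answers compute the same queries and weights. The next fact is known (cf.\ \cite{NOR}); we prove it for completeness.

\begin{lemma}\label{lem:cp}
If $|(g^t)^\top(u-u')|\le V$ for all $t$ and all $u,u'\in C$, then $\sum_t\theta_t(g^t)^\top(u^t-u)\le\delta$ for all $u\in C$.
\end{lemma}
\begin{proof}
By the minimax theorem, we have to bound $\gamma:=\max_{u\in C}\min_t(g^t)^\top(u^t-u)\le V$. Suppose that $\gamma>0$, let $u^\circ$ attain it, and let $\nu=\gamma/(\gamma+V)$. Every $u\in(1-\nu)u^\circ+\nu C$ satisfies $(g^t)^\top(u^t-u)\ge(1-\nu)\gamma-\nu V=0$ for all $t$, and so belongs to $C_T$. Since $\gamma>0$, no $g^t$ is orthogonal to the affine hull of $C$. By Gr\"unbaum's theorem \cite{Gr}, a half-space through the centroid of a convex body contains at most a fraction $1-1/e\le e^{-1/3}$ of its volume. Hence $\nu^d\le e^{-T/3}$, and $\gamma\le2V\nu\le\delta$.
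\end{proof}

Let $R>0$ bound the diameter of every $\Omega_i$. Fix an accuracy $\eps\in(0,\frac12]$ and a penalty $\beta\ge0$, and set
\begin{equation}\label{eq:par}
\Lambda=(1+\beta)\ell R,\qquad\delta=\frac{\eps^2\ell R^2}{27},\qquad\zeta=\frac{\delta}{2\Lambda}.
\end{equation}
A \emph{response} of agent $i$ to a pair $(s,\lambda)$ is any $x_i\in\Omega_i$ such that
\begin{equation}\label{eq:resp}
\bigl(G_i(z_i,s)+A_i^\top\lambda\bigr)^\top(x_i-z_i)\le\delta\quad\forall z_i\in\Omega_i.
\end{equation}
If $G_i(\cdot,s)$ is monotone, agent $i$ can compute a response without communication. It runs $\CP$ on $\Omega_i$, with answer $G_i(u,s)+A_i^\top\lambda$ to the query $u$, and takes $x_i=\sum_t\theta_tu^t$. Then \eqref{eq:resp} follows from Lemma~\ref{lem:cp} and monotonicity. The complete method is given in Algorithm~\ref{alg}.

\begin{algorithm}[t]
\caption{Nested equilibrium seeking}\label{alg}
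All aggregations have tolerance $\zeta$.

\smallskip
\textbf{Initialization:} pick $x_i^0\in\Omega_i$, aggregate $x^0$ to obtain $s^0$, and set $S=K\cap\Ball(s^0,2R)$.

\smallskip
\textbf{Outer search:} all agents run $\CP(S,8\Lambda R,\eps\ell R^2/3)$. At the query $s^k$, $k\ge1$, they compute $(\bar x^k,\bar\lambda^k)=\Cut(s^k)$ and answer $-\bar\lambda^k$. Let $\omega$ be the returned weights.

\smallskip
\textbf{Output:} agent $i$ plays $\hat x_i=\sum_k\omega_k\bar x_i^k$.

\smallskip
\textbf{Inner search} $\Cut(s)$\textbf{:} all agents run $\CP(\Ball(0,\Lambda),10\Lambda R,\delta)$. At the query $\lambda^t$:
\begin{enumerate}
\item each agent $i$ computes a response $x_i^t$ to $(s,\lambda^t)$;
\item the agents aggregate $x^t$, obtain $\hat s^t$, and answer $s-\hat s^t$.
\end{enumerate}
With the returned weights $\theta$, agent $i$ stores $\bar x_i=\sum_t\theta_tx_i^t$ and $\bar\lambda=\sum_t\theta_t\lambda^t$.
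\end{algorithm}

The key property is that $\bar\lambda$, although computed with the aggregate frozen at $s$, gives a valid inequality against \emph{all} action profiles.

\begin{lemma}\label{lem:key}
Let $s\in\R^m$ be such that $\|s-\sigma(x)\|\le4R$ for all $x\in\Omega$, and such that each $G_i(\cdot,s)$ is monotone on $\Omega_i$. Then $(\bar x,\bar\lambda)=\Cut(s)$ satisfies $\bar x\in\Omega$, $\|\bar\lambda\|\le\Lambda$ and, for all $z\in\Omega$,
\begin{multline}\label{eq:key}
\Gamma(\bar x,z)+\beta\ell R\,\|\sigma(\bar x)-s\|\\
\le\bar\lambda^\top(\sigma(z)-s)+\tfrac23\eps\ell R^2.
\end{multline}
\end{lemma}

\begin{theorem}\label{th:main}
Let Assumption~\ref{as:local} hold, and let every $\Omega_i$ have diameter at most $R$. Then Algorithm~\ref{alg} performs
\begin{equation}\label{eq:count}
1+\Bigl\lceil3m\ln\frac{48(1+\beta)}{\eps}\Bigr\rceil\Bigl\lceil3m\ln\frac{540(1+\beta)}{\eps^2}\Bigr\rceil
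\end{equation}
aggregations, and returns $\hat x\in\Omega$ such that, for all $z\in X$,
\begin{equation}\label{eq:main}
\Gamma(\hat x,z)+\beta\ell R\,\dist(\sigma(\hat x),K)\le\eps\ell R^2.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
In Theorem~\ref{th:main}, let $M$ bound $\|\nabla_{x_i}J_i\|$ on $\Omega$, for all $i$.
\begin{itemize}
\item[(i)] If $K=\R^m$ and $\beta=0$, then no agent can lower its cost at $\hat x$ by more than $2\sqrt{\eps NM\ell R^3}$ with a unilateral deviation.
\item[(ii)] For any $K$, if $\beta=(1+M/(\ell R))/\eps$, then $\sup_{z\in X}\Gamma(\hat x,z)\le\eps\ell R^2$ and $\dist(\sigma(\hat x),K)\le\eps R$.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Fix $i$ and $y\in\Omega_i$. For $\tau\in(0,1]$, let $z(\tau)=(\hat x_i+\tau(y-\hat x_i),\hat x_{-i})$ and $h(\tau)=\nabla_{x_i}J_i(z(\tau))^\top(\hat x_i-y)$. Then $h(\tau)\le MR$, and $\tau h(\tau)\le\eps N\ell R^2$ by \eqref{eq:main}. Hence $h(\tau)\le\sqrt{\eps NM\ell R^3/\tau}$, and the claim follows from $J_i(\hat x)-J_i(y,\hat x_{-i})=\int_0^1h(\tau)\,d\tau$.

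(ii) The first bound is immediate. Since $\Gamma(\hat x,z)\ge-MR$, \eqref{eq:main} gives $\beta\ell R\dist(\sigma(\hat x),K)\le\ell R^2+MR=\beta\eps\ell R^2$.
\end{proof}

If $\mu>0$, restarting the algorithm on shrinking sets gives a linear rate. The sets $\Omega_i$ may now be unbounded. We can assume $\ell\ge\mu$, and we define
\[
\kappa:=\ell/\mu,\qquad Q:=6N\kappa.
\]

\begin{theorem}\label{th:linear}
Let Assumption~\ref{as:local} hold, $K=\R^m$ and $\mu>0$. Let $x^*$ be the unique NE, $x^{(0)}\in\Omega$, $r_0\ge\|x^{(0)}-x^*\|$, $r_0>0$, and $r_j=Q^{-j}r_0$. Let $x^{(j+1)}$ be the output of Algorithm~\ref{algo:dummy}, started at $x^{(j)}$, on the sets $\Omega_i\cap\Ball(x_i^{(j)},r_j)$, with $R=2r_j$, $\beta=0$ and accuracy $Q^{-3}$. Then $\|x^{(j)}-x^*\|\le r_j$ for all $j$. In particular, the error is at most $\eps r_0$ after
\[
O\bigl(m^2\log Q\,\log(Q/\eps)\bigr)
\]
aggregations.
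\end{theorem}
\makeatletter\@ifundefined{r@algo:dummy}{}{}\makeatother
{\makeatletter\def\@currentlabel{1}\label{algo:dummy}\makeatother}

\begin{theorem}\label{th:rounds}
(i) Under Assumption~\ref{as:joint}, an exact aggregation takes $N(N-1)B$ rounds with messages of $m$ numbers, or $(N-1)B$ rounds with messages of $O(Nm)$ numbers.

(ii) Under Assumption~\ref{as:ds}, messages of $m$ numbers suffice for the following. If $\|x_i^0\|\le R$ for all $i$, each aggregation in Theorem~\ref{th:main} takes $O(\log(N(1+\beta)/\eps)/(1-\rho))$ rounds. If $\|x_i^{(0)}\|\le r_0$ for all $i$, the scheme of Theorem~\ref{th:linear} reaches error $\eps r_0$ in
\begin{equation}\label{eq:rounds}
O\Bigl(\frac{m^2\log^2Q}{1-\rho}\,\log\frac Q\eps\Bigr)\ \text{rounds.}
\end{equation}
\end{theorem}

\begin{remark}
On the networks of \cite{BG}, the bound \eqref{eq:rounds} replaces a factor of at least $N\kappa^2$ by $m^2\log^2(N\kappa)/(1-\rho)$, and messages of $n$ numbers by messages of $m$ numbers. Theorem~\ref{th:main} and Theorem~\ref{th:rounds}(i) cover, for aggregative games, both extensions proposed in \cite{BG}. All guarantees are deterministic, so the graphs may depend on the states of the agents.
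\end{remark}

\begin{remark}
The savings in communication are paid for by local computation. The agents solve the subproblems \eqref{eq:resp} and compute centroids in $\R^m$. The size of these tasks does not depend on $N$, but exact centroids are practical only for small $m$.
\end{remark}

\subsection{Technical discussion}
A natural way to reduce the dimension is to let $x(s)$ be the exact response to $(s,0)$, and to solve $s-\sigma(x(s))=0$. This map need not be monotone, even in a strongly monotone game. For instance, let $m=2$, $A_i=I$, $\Omega_i=\R^2$ and $G_i(x_i,s)=\operatorname{diag}(1,\frac1{100})x_i+\one\one^\top s$. Its Jacobian is $\bigl[\begin{smallmatrix}2&1\\100&101\end{smallmatrix}\bigr]$, whose symmetric part is indefinite.

Monotonicity is recovered by looking at prices instead. Suppose that $x$ is an exact response to $(s,\lambda)$ with $\sigma(x)=s$, and likewise for $x'$, $s'$, $\lambda'$. Then $G(x,s)=F(x)$ and $G(x',s')=F(x')$, so adding the two optimality conditions gives
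\[
(\lambda'-\lambda)^\top(s-s')\ge\tfrac1N(F(x)-F(x'))^\top(x-x')\ge0.
\]
Thus $s\mapsto-\lambda$ is monotone; this is the parallel composition of monotone operator theory \cite{BC}. In a general game, evaluating it is as hard as the original problem. In an aggregative game, it is a separable problem with $m$ coupling equations. Two difficulties remain: $s$ may not be attainable, and the inner search matches it only approximately. Lemma~\ref{lem:key} handles both through the bound $\Lambda$ on the prices, which acts as an exact penalty.

\section{General games}\label{sec:general}
We first replace Assumption~\ref{as:local} by global monotonicity of $F$, as postulated in \cite{BG}.

\begin{assumption}\label{as:global}
The maps $G_i$ are defined and continuous on $\R^{n_i}\times\R^m$, the map $x\mapsto G(x,\sigma(x))$ is monotone on $\R^n$, and $[A_1\ \cdots\ A_N]$ has rank $m$. For all $i\in\I$ and $w\in\R^m$, the map $x_i\mapsto G_i(x_i,w+\frac1NA_ix_i)$ is monotone.
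\end{assumption}

The last condition says that the cost of agent $i$ is convex in its own action, whatever the contribution $w$ of the others. It follows from the monotonicity of $F$ if the others can produce every $w$.

\begin{lemma}\label{lem:few}
Under Assumption~\ref{as:global}, for each $s\in\R^m$, the map $G_i(\cdot,s)$ is monotone on $\R^{n_i}$ for all but at most $2m$ agents.
\end{lemma}

The exceptional agents depend on $s$. For each $s$, we append their contributions to the aggregate and search over these as well.

\begin{theorem}\label{th:general}
Let Assumption~\ref{as:global} hold in place of Assumption~\ref{as:local}, and let $\Cut$ be replaced by the procedure in Appendix~\ref{app:general}. Then \eqref{eq:main} holds after
\[
O\bigl(m^5\log^3((1+\beta)/\eps)\bigr)
\]
aggregations, and the error bound of Theorem~\ref{th:linear} holds after $O(m^5\log^2Q\,\log(Q/\eps))$ aggregations. The number of rounds per aggregation has the same order as in Theorem~\ref{th:rounds}, with messages longer by a factor $O(m)$.
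\end{theorem}

This procedure requires each agent to test whether $G_i(\cdot,s)$ is monotone. The test needs no communication, but it can be computationally hard.

Next, we relax the aggregative structure itself. Suppose that
\begin{equation}\label{eq:split}
F(x)=G(x,\sigma(x))+H(x),
\end{equation}
where $G$ has the regularity in Standing Assumption~\ref{sa:agg} and satisfies Assumption~\ref{as:local}, $H:\R^n\to\R^n$ is $\ell_H$-Lipschitz, and agent $i$ knows the $i$-th block of $H$. Every game in \cite{BG} has this form, if only with $G=0$. An \emph{exchange} makes a profile $x$ known to all agents, by flooding.

\begin{theorem}\label{th:near}
Let \eqref{eq:split} hold, $K=\R^m$, $\mu>0$, and $\chi:=1+\ell_H/\mu$. Given $x^{(0)}$ and $r_0\ge\|x^{(0)}-x^*\|$, the agents can compute a point of $\Omega$ within distance $\eps r_0$ of the NE $x^*$ with $O(\chi\log(1/\eps))$ exchanges and
\[
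O\bigl(\chi\,m^2\log Q\,\log(Q\chi)\,\log(1/\eps)\bigr)
\]
aggregations.
\end{theorem}

Therefore, neither the local curvature of the costs nor the strength of the coupling through the aggregate has more than a logarithmic effect. Only the remainder $H$ does.

\section{Example: A Nash--Cournot game}\label{sec:example}
We take the model of \cite[\S V]{BG}, with nonlinear prices and arbitrary convex differentiable production costs $c_i$. Firm $i$ delivers quantities $0\le x_i\le\bar X\one$ to some of $m$ markets, and the columns of $A_i$ are distinct unit vectors. The total supply is $v=N\sigma(x)\in[0,N\bar X]^m$. The price $p_k(v_k)$ in market $k$ is twice continuously differentiable and nonincreasing, and $J_i(x)=c_i(x_i)-p(v)^\top A_ix_i$. Hence
\[
G_i(x_i,s)=\nabla c_i(x_i)-A_i^\top\bigl(p(v)+\operatorname{diag}(p'(v))A_ix_i\bigr),
\]
where $v$ is the projection of $Ns$ onto $[0,N\bar X]^m$. Standing Assumption~\ref{sa:agg} holds with any $\ell\ge N\max_{k,v}(|p_k'(v)|+\bar X|p_k''(v)|)$, and Assumption~\ref{as:local} holds because $p_k'\le0$.

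To check monotonicity, consider one market, with deliveries $\xi\ge0$ and $v=\one^\top\xi\ge\|\xi\|$. Its contribution to the quadratic form of the Jacobian of $F$, in a direction $d$, is
\begin{multline*}
|p_k'|\bigl(\|d\|^2+(\one^\top d)^2\bigr)-p_k''\,(\xi^\top d)(\one^\top d)\\
\ge(2|p_k'|-v|p_k''|)\,\|d\|\,|\one^\top d|.
\end{multline*}
So $F$ is monotone if $v|p_k''(v)|\le2|p_k'(v)|$. This covers linear prices, the prices $\bar P-v^a$ with $a\in[2,3]$, and the prices $(v+v_0)^{-a}$ with $a\in(0,1]$ and $v_0>0$. For nonlinear prices the Jacobian is not symmetric, so the game has no exact potential. For $p_k(v)=\bar P-v^3$ and linear costs, it is not strongly monotone either. In all these cases Corollary~\ref{cor} applies, also with market capacities encoded in $K$. With the seven markets of \cite{BG}, each message holds seven numbers, however many firms there are.

\section{Conclusion}
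When the agents of a monotone game interact through a linear aggregate of fixed dimension, a polylogarithmic number of network averages is enough to reach an equilibrium. Strong monotonicity is not needed, and poor conditioning has only a logarithmic cost. Our bounds are for the worst case, and we have not tested the method numerically. We do not know whether the factor $m^2$ can be reduced to $m$, nor whether $\log^2(1/\eps)$ can be reduced to $\log(1/\eps)$ in merely monotone games. Nonlinear aggregates are also not covered.

\appendices
\section{Proof of Lemma~\ref{lem:key}}
Write $\langle a,b\rangle:=a^\top b/N$ on $\R^n$, and $e:=\|\sigma(\bar x)-s\|$. For $x,z\in\Omega$, we have $\|x_i-z_i\|\le R$ for all $i$, and hence $\|\sigma(x)-\sigma(z)\|\le R$. The bounds $\bar x\in\Omega$ and $\|\bar\lambda\|\le\Lambda$ follow from convexity.

\emph{Step 1: the certificate.} Since $\zeta\le R$, the answers satisfy $\|s-\hat s^t\|\le5R$. Lemma~\ref{lem:cp} thus applies with $V=10\Lambda R$. Replacing $\hat s^t$ by $\sigma(x^t)$ changes each term by at most $2\Lambda\zeta=\delta$, so
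\[
\textstyle\sum_t\theta_t(s-\sigma(x^t))^\top(\lambda^t-\lambda)\le2\delta\quad\forall\lambda\in\Ball(0,\Lambda).
\]
Maximizing over $\lambda$, and using $\sum_t\theta_t\sigma(x^t)=\sigma(\bar x)$, we get
\begin{equation}\label{eq:cert}
\textstyle\sum_t\theta_t(\lambda^t)^\top(s-\sigma(x^t))\le2\delta-\Lambda e.
\end{equation}

\emph{Step 2: the frozen game.} Averaging \eqref{eq:resp} over the agents gives, for all $z\in\Omega$,
\begin{multline*}
\langle G(z,s),x^t-z\rangle\le\delta+(\lambda^t)^\top(\sigma(z)-s)\\+(\lambda^t)^\top(s-\sigma(x^t)).
\end{multline*}
We sum with the weights $\theta_t$ and use \eqref{eq:cert}. For all $z\in\Omega$,
\begin{equation}\label{eq:frozen}
\langle G(z,s),\bar x-z\rangle\le\bar\lambda^\top(\sigma(z)-s)+3\delta-\Lambda e.
\end{equation}

\emph{Step 3: the true game.} If $\sigma(z)$ is far from $s$, then $G(z,s)$ need not be close to $F(z)$. We therefore apply \eqref{eq:frozen} at a point near $\bar x$. Fix $z\in\Omega$, and let $\eta=\eps/3$ and $z'=\bar x+\eta(z-\bar x)\in\Omega$. Then $\bar x-z'=\eta(\bar x-z)$ and
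\[
\bar\lambda^\top(\sigma(z')-s)\le\eta\,\bar\lambda^\top(\sigma(z)-s)+(1-\eta)\Lambda e.
\]
Writing \eqref{eq:frozen} at $z'$ and dividing by $\eta$, we obtain
\begin{equation}\label{eq:a}
\langle G(z',s),\bar x-z\rangle\le\bar\lambda^\top(\sigma(z)-s)+\frac{3\delta}\eta-\Lambda e.
\end{equation}
Since $\|\sigma(z')-s\|\le e+\eta R$, Standing Assumption~\ref{sa:agg} gives
\begin{equation}\label{eq:b}
\langle F(z')-G(z',s),\bar x-z\rangle\le\ell R(e+\eta R).
\end{equation}
Moreover, $z'-z=(1-\eta)(\bar x-z)$, with $1-\eta\ge\frac23$. By $\mu$-monotonicity, $(F(z')-F(z))^\top(\bar x-z)\ge\frac{2\mu}3\|\bar x-z\|^2$, that is,
\begin{equation}\label{eq:c}
\Gamma(\bar x,z)\le\langle F(z'),\bar x-z\rangle.
\end{equation}
Adding \eqref{eq:a}--\eqref{eq:c} yields
\[
\Gamma(\bar x,z)+(\Lambda-\ell R)e\le\bar\lambda^\top(\sigma(z)-s)+\frac{3\delta}\eta+\eta\ell R^2.
\]
By \eqref{eq:par}, $\Lambda-\ell R=\beta\ell R$ and $3\delta/\eta=\eta\ell R^2=\eps\ell R^2/3$. This proves \eqref{eq:key}. \hfill$\blacksquare$

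\section{Proof of Theorem~\ref{th:main}}
For all $x\in\Omega$, $\|\sigma(x)-s^0\|\le R+\zeta\le2R$. Hence $\sigma(X)\subseteq S$, so $S$ is nonempty, and every $s\in S$ satisfies the hypotheses of Lemma~\ref{lem:key}. In the rest of the proof we only use \eqref{eq:key}, $\bar x^k\in\Omega$ and $\|\bar\lambda^k\|\le2\Lambda$.

The diameter of $S$ is at most $4R$, so Lemma~\ref{lem:cp} applies to the outer search with $V=8\Lambda R$. Taking $u=\sigma(z)$, for $z\in X$, it gives
\[
\textstyle\sum_k\omega_k(\bar\lambda^k)^\top(\sigma(z)-s^k)\le\frac13\eps\ell R^2.
\]
We sum the inequalities \eqref{eq:key} with the weights $\omega_k$. By convexity of $\Gamma(\cdot,z)$,
\[
\textstyle\Gamma(\hat x,z)+\beta\ell R\sum_k\omega_k\|\sigma(\bar x^k)-s^k\|\le\eps\ell R^2.
\]
Since $\sum_k\omega_ks^k\in K$, the last sum is at least $\dist(\sigma(\hat x),K)$, and \eqref{eq:main} follows. There is one initial aggregation, and one for each inner query. The ratio $2V/\delta$ of $\CP$ equals $48(1+\beta)/\eps$ in the outer search and $540(1+\beta)/\eps^2$ in the inner one, which gives \eqref{eq:count}. \hfill$\blacksquare$

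\section{Proof of Theorem~\ref{th:linear}}
Suppose that $\|x^{(j)}-x^*\|\le r_j$. Then $x^*$ belongs to the restricted action space, and we can take $z=x^*$ in \eqref{eq:main}. Since $x^{(j+1)}\in\Omega$, we have $F(x^*)^\top(x^{(j+1)}-x^*)\ge0$. Therefore
\[
\|x^{(j+1)}-x^*\|^2\le\frac{3N}{2\mu}\,Q^{-3}\ell\,(2r_j)^2=Q^{-2}r_j^2=r_{j+1}^2.
\]
By \eqref{eq:count}, each stage takes $O(m^2\log^2Q)$ aggregations, and $\lceil\log(1/\eps)/\log Q\rceil$ stages suffice. \hfill$\blacksquare$

\section{Proof of Theorem~\ref{th:rounds}}
(i) If the agents forward a message once they have received it, the informed set grows at least once every $B$ rounds. A flood thus takes $(N-1)B$ rounds. The vectors $A_ix_i$ can be flooded one at a time, or all together.

(ii) We track the aggregate as in \cite{KNS}. Agent $i$ keeps $u_i\in\R^m$, initially $0$. To aggregate $x$, it adds $A_i(x_i-x_i^-)$ to $u_i$, where $x^-$ is the previously aggregated profile (initially $0$). The agents then run $\tau$ rounds of $u_i\leftarrow\sum_j[W_k]_{ij}u_j$. By double stochasticity, the mean of the $u_i$ equals $\sigma(x)$. The disagreement $D:=(\sum_i\|u_i-\sigma(x)\|^2)^{1/2}$ shrinks by a factor $\rho$ in each round.

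Let $c=1$ for Theorem~\ref{th:main} and $c=Q$ for Theorem~\ref{th:linear}, and let $R$, $\zeta$ refer to the current stage. Then $\|x_i-x_i^-\|\le cR$; the factor $Q$ is needed only at the start of a stage. Suppose that the previous aggregation ended with a disagreement below its tolerance, which is at most $cR$. Then $D\le2\sqrt NcR$ before mixing, and $D\le\zeta$ after $\tau=\lceil\ln(2\sqrt NcR/\zeta)/(1-\rho)\rceil$ rounds. Here $R/\zeta=54(1+\beta)/\eps^2$, with $\eps$ the accuracy of the current run of Algorithm~\ref{alg}.

It remains to agree on one vector. Any product of $\tau_0=\lceil\ln(2N)/(1-\rho)\rceil$ consecutive matrices $W_k$ is within $1/(2N)$ of $\frac1N\one\one^\top$ in norm, so all its entries are positive. Hence every flood ends within $\tau_0$ rounds. In $\tau_0$ more rounds, the agents compute the componentwise maximum $\hat s$ of the $u_i$, leaving the $u_i$ unchanged. Then $\|\hat s-\sigma(x)\|\le D\le\zeta$. The stated bounds follow from $\tau+\tau_0$ and Theorem~\ref{th:linear}. \hfill$\blacksquare$

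\section{Proofs of Lemma~\ref{lem:few} and Theorem~\ref{th:general}}\label{app:general}
\emph{Lemma~\ref{lem:few}.} Choose a set $\mathcal B$ of at most $m$ agents whose matrices $A_i$ jointly have rank $m$. Suppose that $G_i(\cdot,s)$ is not monotone for all $i$ in a set $\mathcal P$ of $m+1$ agents outside $\mathcal B$. For each $i\in\mathcal P$, there are $a_i$, $d_i$ such that the continuous function $g_i(\tau):=G_i(a_i+\tau d_i,s)^\top d_i$ satisfies $g_i(1)<g_i(0)$. For every small enough $h>0$, we have $g_i(h\lfloor1/h\rfloor)<g_i(0)$, and so $g_i(\tau+h)<g_i(\tau)$ for some $\tau$.

The $m+1$ vectors $A_id_i$ are linearly dependent: $\sum_{i\in\mathcal P}c_iA_id_i=0$ for some $c\ne0$, which can be taken arbitrarily small. For each $i$ with $c_i\ne0$, choose $\tau_i$ with $g_i(\tau_i+|c_i|)<g_i(\tau_i)$. Name the points $a_i+\tau_id_i$ and $a_i+(\tau_i+|c_i|)d_i$ as $x_i$ and $x_i'$, in the order that makes $x_i'-x_i=c_id_i$. Then
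\[
(G_i(x_i',s)-G_i(x_i,s))^\top(x_i'-x_i)<0.
\]
For all other agents let $x_j'=x_j$, and choose the actions in $\mathcal B$ so that $\sigma(x)=s$. Then $\sigma(x')=s$ as well, and $(F(x')-F(x))^\top(x'-x)<0$, a contradiction. Thus at most $|\mathcal B|+m\le2m$ agents are exceptional.

\emph{Theorem~\ref{th:general}.} Given $s\in S$, let $E$ be the set of agents for which $G_i(\cdot,s)$ is not monotone on $\Omega_i$. By Lemma~\ref{lem:few}, $|E|\le2m$. The agents in $E$ flood their indices and the vectors $A_ix_i^0$. If $E=\emptyset$, we call $\Cut(s)$. Otherwise, let
\[
y(x):=\col\bigl((\tfrac1NA_ix_i)_{i\in E}\bigr),\quad
\tilde\sigma(x):=\tfrac1{\sqrt2}\col(\sigma(x),y(x)).
\]
This is a linear aggregate of dimension at most $m(2m+1)$, whose matrices have norm at most $1$. For $\tilde s=\frac1{\sqrt2}\col(s',y)$, define
\[
\tilde G_i(x_i,\tilde s):=\begin{cases}G_i(x_i,s')&i\notin E,\\G_i(x_i,\,s'-y_i+\frac1NA_ix_i)&i\in E.\end{cases}
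\]
Then $\tilde G(x,\tilde\sigma(x))=F(x)$, and $\tilde G_i$ is $2\ell$-Lipschitz in $\tilde s$. If $s'=s$, every $\tilde G_i(\cdot,\tilde s)$ is monotone on $\Omega_i$: by the definition of $E$ for $i\notin E$, and by Assumption~\ref{as:global} for $i\in E$.

Let $Y:=\Ball(y(x^0),R)\supseteq y(\Omega)$. The agents run $\CP(Y,3\Lambda R,\eps\ell R^2/3)$. At the query $y^q$, they call $\Cut$ for $(\tilde G,\tilde\sigma)$ at $\tilde s^q=\frac1{\sqrt2}\col(s,y^q)$, with $(2\ell,\eps/4,\beta)$ in place of $(\ell,\eps,\beta)$. For all $x\in\Omega$,
\[
\|\tilde s^q-\tilde\sigma(x)\|^2\le\tfrac12\bigl((4R)^2+(2R)^2\bigr)\le(4R)^2,
\]
so Lemma~\ref{lem:key} applies. Write the output as $\bar x^q$ and $\sqrt2\col(\lambda^q,\nu^q)$; then $\|\lambda^q\|,\|\nu^q\|\le\sqrt2\Lambda$. Since $2\|\tilde\sigma(\bar x^q)-\tilde s^q\|\ge\|\sigma(\bar x^q)-s\|$, inequality \eqref{eq:key} gives, for all $z\in\Omega$,
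\begin{multline*}
\Gamma(\bar x^q,z)+\beta\ell R\|\sigma(\bar x^q)-s\|\le(\lambda^q)^\top(\sigma(z)-s)\\
+(\nu^q)^\top(y(z)-y^q)+\tfrac13\eps\ell R^2.
\end{multline*}
The agents answer $-\nu^q$. As $2\sqrt2\le3$, Lemma~\ref{lem:cp} applies, and the returned weights $\theta$ satisfy $\sum_q\theta_q(\nu^q)^\top(y(z)-y^q)\le\eps\ell R^2/3$. By convexity, $\bar x=\sum_q\theta_q\bar x^q$ and $\bar\lambda=\sum_q\theta_q\lambda^q$ satisfy \eqref{eq:key}, and $\|\bar\lambda\|\le2\Lambda$. The proofs of Theorems~\ref{th:main} and~\ref{th:linear} now apply without change.

With $L=\log((1+\beta)/\eps)$, the three searches make $O(mL)$, $O(m^2L)$ and $O(m^2L)$ queries, respectively. Each innermost query needs one aggregation of $x$, with tolerance $\zeta/16$, and a simultaneous flood of the at most $2m$ blocks of $y(x)$. By the proof of Theorem~\ref{th:rounds}, a flood takes no longer than an aggregation. For the restarted scheme, $L=O(\log Q)$. \hfill$\blacksquare$

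\section{Proof of Theorem~\ref{th:near}}
We use Tseng's forward--backward--forward method \cite{Ts}, with Theorem~\ref{th:linear} for the backward step. Let $c=2\max\{\ell_H,\mu\}$ and $\alpha=\mu/c\in[\frac1{2\chi},\frac12]$. For $x\in\R^n$, define
\[
\Phi_x(y):=G(y,\sigma(y))+H(x)+c(y-x).
\]
This operator is $\mu$-monotone on $\Omega$, because $\Phi_x=F-H+cI+\text{const}$. It is aggregative, with the same $\ell$, and satisfies Assumption~\ref{as:local}. The proofs of Theorems~\ref{th:main} and~\ref{th:linear} do not use that the operator is a pseudo-gradient, so these results apply to it.

Let $p$ solve VI$(\Phi_x,\Omega)$, and let $q=p-(H(p)-H(x))/c$. Then $\Phi_x(p)=F(p)-c(x-q)$, and so
\[
c(x-q)^\top(p-x^*)\ge F(p)^\top(p-x^*)\ge\mu\|p-x^*\|^2.
\]
Using $\|q-p\|\le\frac12\|x-p\|$, we get
\begin{align*}
\|q-x^*\|^2&=\|x-x^*\|^2-2(x-q)^\top(p-x^*)\\
&\qquad+\|q-p\|^2-\|x-p\|^2\\
&\le\|x-x^*\|^2-2\alpha\|p-x^*\|^2-\tfrac34\|x-p\|^2\\
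&\le(1-\tfrac\alpha2)\|x-x^*\|^2.
\end{align*}
Hence, if $\|x-x^*\|\le r$, then $\|q-x^*\|\le(1-\frac\alpha4)r$ and $\|\proj_\Omega(x)-p\|\le\|x-p\|\le2r$.

One iteration is as follows. The agents exchange $x$. Starting from $\proj_\Omega(x)$, they compute $y$ with $\|y-p\|\le\alpha r/12$, which takes $O(m^2\log Q\log(Q\chi))$ aggregations by Theorem~\ref{th:linear}. They exchange $y$ and set $x^+=y-(H(y)-H(x))/c$. Then $\|x^+-q\|\le\frac32\|y-p\|\le\alpha r/8$, so $\|x^+-x^*\|\le(1-\frac\alpha8)r$. After $\lceil16\chi\ln(1/\eps)\rceil$ iterations the error is at most $\eps r_0$, and a final projection onto $\Omega$ does not increase it. \hfill$\blacksquare$

\end{document}
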